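\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\df}{def}

\title{\bf Highly connected frameworks are\\ efficiently reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graph realization problem asks for the positions of $n$ points in $\RR^d$, given their distances along the edges of a graph $G$. The theory of generic global rigidity describes when the answer is unique, but it gives no efficient way of finding it. The problem is NP-hard even when $G$ is $\sqrt n$-connected.

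We show that for highly connected graphs this hardness is destroyed by a random change in the last digit of the coordinates. Take any $C_d\log n$-connected graph and any configuration in $\ZZ^d$, and add an independent uniform element of $\{-1,0,1\}$ to each coordinate. We give a polynomial time algorithm that, with high probability, recovers the perturbed configuration up to congruence from its exact squared edge lengths. The connectivity bound is best possible up to the constant $C_d$, even for algorithms with unlimited running time.

The main step is to prove that on such a graph a random framework over $\FF_3$ is infinitesimally rigid and can be reconstructed in polynomial time. The remaining digits are then found by linear algebra.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices. A \emph{configuration} is a map $p:V\to\RR^d$, and we call $(G,p)$ a \emph{framework}. We write $m_{uv}(p)=\|p_u-p_v\|^2$ and $m_{d,G}(p)=(m_{uv}(p))_{uv\in E}$. To \emph{reconstruct} the framework is to compute $m_{uv}(p)$ for all pairs $u,v$ from $G$ and $m_{d,G}(p)$. These numbers determine $p$ up to congruence. The framework is \emph{globally rigid} if they are the same for every configuration in $\RR^d$ with the given edge lengths.

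A good deal is known about uniqueness when $p$ is \emph{generic}, meaning that its coordinates are algebraically independent. Global rigidity then depends only on $G$ and $d$ \cite{Con,GHT}, and Vill\'anyi \cite{Vil} proved that $d(d+1)$-connectivity is sufficient. For $d\geq2$ and $n\geq d+2$, the lengths of a generic globally rigid framework even determine $G$ and their own assignment to its edges, by results of Gortler, Theran and Thurston \cite{GTT} and of Garamv\"olgyi, Gortler and Jord\'an \cite{GGJ}. None of these theorems gives an efficient way to find $p$. Without genericity, finding a realization is NP-hard \cite{Saxe}, even if it is unique \cite{Asp}. It is natural to ask whether the assumptions that make the answer unique, namely high connectivity and the absence of special position, also make it easy to compute.

The known efficient methods need assumptions of other kinds. Semidefinite programming succeeds when the framework is determined among realizations in all dimensions \cite{SY}, or when the measured pairs are random and the configuration is incoherent \cite{TL}. Other algorithms use special structure in the graph \cite{FGRS}. Two earlier results are closest to ours. Zhu, Gortler and Thurston \cite{ZGT} realize generic globally rigid frameworks from the lengths of \emph{many} slightly perturbed copies. Connelly, Gortler and Theran \cite{CGT} use lattice reduction to reconstruct a single random integer framework on any $3$-connected graph, even from unlabeled lengths, but only for $d=1$.

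We consider a single framework in any fixed dimension. An algorithm cannot read algebraically independent numbers, so we follow smoothed analysis \cite{ST} and replace genericity by a small random perturbation of an arbitrary input. Our main result is that for every $d\geq1$ there is a constant $C_d$ such that
\begin{center}
\emph{if $G$ is $C_d\log n$-connected, then every integer framework on $G$ can be reconstructed in polynomial time, with high probability, after each coordinate is changed at random by $-1$, $0$ or $1$.}
\end{center}
The graph and the unperturbed configuration are both arbitrary and may be chosen together. The coordinates may have any number of digits, so the perturbation can be exponentially small compared with the edges. The framework can thus be exponentially close to a degenerate one. We know of no earlier result of this kind for $d\geq2$. Neither assumption can be dropped: with this perturbation, connectivity of order $\log n$ is needed for uniqueness, and without it the problem is NP-hard on $\sqrt n$-connected graphs. We do use that the lengths are labeled and exact, and we do not cover all globally rigid graphs.

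The proof is arithmetic. Reducing modulo $3$ removes all trace of the unperturbed configuration, and as a second result we show that
\begin{center}
\emph{if $G$ is $C_d\log n$-connected, then with high probability a random framework on $G$ over $\FF_3$ is infinitesimally rigid and can be reconstructed in polynomial time.}
\end{center}
Infinitesimal rigidity then allows us to compute the other ternary digits one at a time.

Several ingredients come from earlier work. The last step is Hensel lifting, used algorithmically as in \cite{Dix}. Adding determined pairs to the graph and studying the cliques that appear is a feature of \cite{Vil}. Deducing rigidity from the connectivity of colour classes follows the rigid partitions of \cite{KLM}, and the logarithmic threshold parallels the vertex sampling theorem of \cite{CGGHK}. Our use of Grothendieck's inequality is modelled on \cite{SS,GV}.

Section \ref{sec:prelim} collects the algebraic and probabilistic tools. In Section \ref{sec:main} we prove a structural lemma on highly connected graphs, and use it to obtain the result over $\FF_3$ (Theorem \ref{thm:mod3}) and the main result (Theorem \ref{thm:main}). Section \ref{sec:examples} contains the examples showing that the assumptions are needed, and some open questions.

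\section{Preliminaries}\label{sec:prelim}

The dimension $d$ is fixed throughout, graphs are simple, and connectivity means vertex connectivity. Running times are measured in the bit length of the input. Hermitian inner products $\ip{\cdot}{\cdot}$ are conjugate-linear in the first argument.

\subsection{Frameworks modulo 3}

For $x:V\to\FF_3^d$ we put $m_{uv}(x)=(x_u-x_v)\cdot(x_u-x_v)\in\FF_3$. An \emph{infinitesimal motion} of $(G,x)$ is a map $y:V\to\FF_3^d$ with $(x_u-x_v)\cdot(y_u-y_v)=0$ for all $uv\in E$. We say that $(G,x)$ is \emph{infinitesimally rigid} if every such motion has the form $y_v=Tx_v+t$ with $T$ skew-symmetric. This property is unchanged if we apply an orthogonal map and a translation to $x$. For a non-zero $\delta\in\FF_3^d$, let $G_\delta$ be the spanning subgraph of $G$ formed by the edges $uv$ with $x_u-x_v=\pm\delta$.

\begin{lemma}\label{lem:lines}
Suppose that $x$ is surjective, and that for every $\delta\neq0$ and every affine line $\Lambda$ parallel to $\delta$, the set $x^{-1}(\Lambda)$ induces a connected subgraph of $G_\delta$. Then $(G,x)$ is infinitesimally rigid.
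\end{lemma}
\begin{proof}
Let $y$ be a motion. The function $\delta\cdot y_v$ is constant along the edges of $G_\delta$, and hence on each $x^{-1}(\Lambda)$. It follows that $y_v=f(x_v)$ for a map $f$ with $(a-b)\cdot(f(a)-f(b))=0$ for all $a,b\in\FF_3^d$. After subtracting a constant we have $f(0)=0$. Then $a\cdot f(a)=0$, and so $a\cdot f(b)=-b\cdot f(a)$ for all $a,b$. Thus $f$ is linear and skew-symmetric.
\end{proof}

Let $\omega=e^{2\pi i/3}$ and $\theta=1/(1+2\omega)$, so that $|\theta|=3^{-1/2}$. Define a symmetric matrix indexed by $\FF_3^d$ by
\[
U(a,b)=\theta^d\,\omega^{(a-b)\cdot(a-b)} .
\]
For $d=1$ this is a circulant matrix with eigenvalues $1,\omega^2,\omega^2$, and in general it is a tensor power of that matrix. Hence $U$ is unitary and $U^3=I$. Knowing $m_{uv}(x)$ is the same as knowing $U(x_u,x_v)$.

\subsection{Patterns}

The following notion lets us treat reconstruction and rigidity together.

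\begin{definition}
A \emph{pattern} consists of a finite set $\Sigma$ of \emph{colours}, a graph on $\Sigma$ whose adjacency is written $a\sim b$, and numbers $\kappa(a,b)=\ip{\phi_a}{\phi_b}$ for $a\sim b$, where the $\phi_a$ are some unit vectors in a complex Hilbert space. The pattern is \emph{tight} if, whenever two families $(z_a)$ and $(z'_a)$ in the unit ball of a Hilbert space satisfy $\ip{z_a}{z'_c}=\kappa(a,c)$ for all $a\sim c$, we have $\|z_a\|=1$ for all $a$ and $\ip{z_a}{z_b}=\kappa(a,b)$ for all $a\sim b$.
\end{definition}

We need two examples. The \emph{line pattern} in direction $\delta\neq 0$ has $\Sigma=\FF_3^d$, with $a\sim b$ when $a-b=\pm\delta$, and $\kappa=1$. The \emph{distance pattern} has $\Sigma=\FF_3^d\times\ZZ/3\ZZ$, with $(a,i)\sim(b,j)$ when $i\neq j$. Here $\phi_{(a,i)}$ is column $a$ of $U^i$, so that
\[
\kappa((a,i),(b,j))=U^{j-i}(a,b).
\]
This number is $U(a,b)$ or its conjugate. In particular it can be computed from $i$, $j$ and $(a-b)\cdot(a-b)$.

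\begin{lemma}
The line patterns and the distance pattern are tight.
\end{lemma}
\begin{proof}
In a line pattern, $\ip{z_a}{z'_c}=1$ forces $z_a=z'_c$ to be a unit vector. If $a\sim b$ and $c$ is the third point of their line, then $z_a=z'_c=z_b$.

For the distance pattern let $Z_i$ and $Z'_i$ be the matrices with columns $z_{(a,i)}$ and $z'_{(a,i)}$. For $i\neq j$ we have $Z_i^*Z_j'=U^{j-i}$, so in the Frobenius norm
\[
\|Z_iU^{j-i}-Z'_j\|^2=\|Z_i\|^2+\|Z'_j\|^2-2\cdot3^d\leq0 .
\]
Hence all columns are unit vectors and $Z_i=Z'_jU^{i-j}$. If $i,i',j$ are distinct, then $Z_i^*Z_{i'}=Z_i^*Z'_jU^{i'-j}=U^{i'-i}$, as required.
\end{proof}

Fix a tight pattern, a graph $H$ and a colouring $\sigma:V(H)\to\Sigma$. Given unit vectors $q_v$, the \emph{defect} of a pair $u,v$ is
\[
\df(uv)=|\ip{q_u}{q_v}-\kappa(\sigma_u,\sigma_v)|
\]
if $\sigma_u\sim\sigma_v$, and zero otherwise. It is at most $2$. A \emph{$\beta$-solution} on $S\subseteq V(H)$ is a family of unit vectors $(q_v)_{v\in S}$ for which every edge of $H[S]$ has defect at most $\beta$.

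For $c\in\Sigma$, let $\mathcal F_c$ be the set of Gram matrices of those families $z=(z_a)$ in the unit ball for which some $z'$ in the unit ball satisfies $\ip{z_a}{z'}=\kappa(a,c)$ for all $a\sim c$. This set is compact and non-empty. Let $\ell_c(z)$ be the Frobenius distance from the Gram matrix of $z$ to $\mathcal F_c$. In the next lemma, the error in each conclusion tends to zero with the error in the hypothesis, at a rate depending only on the pattern.

\begin{lemma}\label{lem:approx}
Let $z$ be a family in the unit ball.
\begin{enumerate}[label=(\alph*),itemsep=0mm]
\item If a unit vector $z'$ satisfies $\ip{z_a}{z'}=\kappa(a,c)+o(1)$ for all $a\sim c$, then $\ell_c(z)=o(1)$.
\item If $\ell_c(z)=o(1)$ for all $c$, then $\|z_a\|=1-o(1)$ for all $a$, and $\ip{z_a}{z_b}=\kappa(a,b)+o(1)$ for all $a\sim b$.
\item If $q$ is an $o(1)$-solution on a clique in which every colour occurs, and $u,w$ are vertices of this clique with the same colour, then $\|q_u-q_w\|=o(1)$.
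\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) involve boundedly many vectors, so by compactness it suffices to check them with zero error. Then (a) is the definition of $\mathcal F_c$ and (b) is tightness. For (c), choose a vertex of each colour $c$ and let $z'_c$ be its vector. Put $z_a=z'_a$, except that $z_a=(q_u+q_w)/2$ for $a=\sigma_u$. By (a) and (b), $\|(q_u+q_w)/2\|=1-o(1)$.
\end{proof}

\subsection{Uniform convergence}

We use two known inequalities. Below, all the $\xi$'s are independent uniform signs.

\begin{theorem}[Grothendieck's inequality, see \cite{Kri}]\label{thm:groth}
If $M$ is a real matrix and the vectors $f_u,g_v$ lie in the unit ball of a real Hilbert space, then
\[
\sum_{u,v}M_{uv}\ip{f_u}{g_v}\leq2\max_{s_u,s'_v\in\{\pm1\}}\sum_{u,v}M_{uv}s_us'_v .
\]
\end{theorem}

\begin{theorem}\label{thm:maurer}\cite{Mau}
Let $Q$ be a countable set, and let $\psi_i:Q\to\RR$ and $\varphi_i:Q\to\RR^N$ be finitely many maps with $|\psi_i(q)-\psi_i(q')|\leq\|\varphi_i(q)-\varphi_i(q')\|$ for all $q,q'$. Then
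\[
\EE\sup_q\sum_i\xi_i\psi_i(q)\leq\sqrt2\;\EE\sup_q\sum_{i,j}\xi_{ij}\varphi_i(q)_j .
\]
\end{theorem}

\begin{lemma}\label{lem:uniform}
Let $A'$ be a finite set. For each $Y$ in a finite index set, suppose that we are given a random weight $\nu_Y\geq0$, a random colour $c_Y$, and random probability vectors $\mu_{Y,a}$ on $A'$, one for each $a\in\Sigma$. Suppose that these data are independent for different $Y$. For a family $q=(q_u)_{u\in A'}$ of unit vectors put
\[
z_{Y,a}=\sum_u\mu_{Y,a}(u)q_u,\qquad L(q)=\sum_Y\nu_Y\,\ell_{c_Y}(z_Y),\qquad \bar L(q)=\EE L(q).
\]
Then, for a constant $C$ depending only on $|\Sigma|$,
\[
\EE\sup_q\big(\bar L(q)-L(q)\big)\leq C\sum_{a\in\Sigma}\sum_{u\in A'}\Big(\sum_Y\EE\,\nu_Y^2\mu_{Y,a}(u)^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
By continuity we may let $q$ range over a countable set. The usual symmetrization with an independent copy of the data bounds the left side by $2\,\EE\sup_q\sum_Y\xi_Y\nu_Y\ell_{c_Y}(z_Y)$. Fix the data. Each $\ell_c$ is a $1$-Lipschitz function of the Gram matrix. By Theorem \ref{thm:maurer}, it therefore suffices to bound the $2|\Sigma|^2$ quantities
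\[
\EE\sup_q\sum_Y\xi_Y\nu_Y\operatorname{Re}\ip{\zeta z_{Y,a}}{z_{Y,b}},\qquad a,b\in\Sigma,\quad \zeta\in\{1,\sqrt{-1}\}.
\]
By Theorem \ref{thm:groth}, each is at most $2\,\EE\max_{s,s'}\sum_Y\xi_Y\nu_Y(\mu_{Y,a}\cdot s)(\mu_{Y,b}\cdot s')$, where $s,s'$ are sign vectors. Multiplication is Lipschitz on $[-1,1]^2$. A second use of Theorem \ref{thm:maurer} thus leaves a bounded number of terms of the form
\[
\EE\max_s\sum_Y\xi_Y\nu_Y(\mu_{Y,a}\cdot s)=\sum_u\EE\Big|\sum_Y\xi_Y\nu_Y\mu_{Y,a}(u)\Big|\leq\sum_u\Big(\sum_Y\nu_Y^2\mu_{Y,a}(u)^2\Big)^{1/2}.
\]
Averaging over the data and applying Jensen's inequality completes the proof.
\end{proof}

\section{Reconstruction in polynomial time}\label{sec:main}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:main}
For every $d\geq1$ there are a constant $C_d$ and a randomized polynomial time algorithm with the following property. Let $G$ be a $C_d\log n$-connected graph on $n\geq2$ vertices. Let $p:V\to\ZZ^d$ be a random configuration whose $dn$ coordinates have independent uniform residues modulo $3$. Given $G$ and $m_{d,G}(p)$, the algorithm returns $m_{uv}(p)$ for all $u,v\in V$ with probability at least $1-1/n$.
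\end{theorem}

The perturbation described in the introduction has this property. More generally, all the higher digits of $p$ may be chosen by an adversary who knows the residues.

We first outline the proof. Working modulo $3$, we maintain a supergraph $H$ of $G$ on whose edges the squared distance is known, and we add one edge at a time. To find the next edge, we split the vertices into about $\log n$ disjoint samples and solve a semidefinite program on each. We show that for \emph{some} non-adjacent pair, a typical sample predicts the squared distance correctly with probability close to one. The algorithm can find such a pair by simulation, and a majority vote among the samples then gives its squared distance with high probability. Splitting the vertices independently would cost a second factor of $\log n$, since an essential edge survives only if both its ends lie in the same sample. We avoid this by keeping certain stars together, and we begin by constructing them.

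\subsection{The structure of highly connected graphs}

Following \cite{Fox}, we say that a graph is \emph{$h$-closed} if any two non-adjacent vertices have fewer than $h$ common neighbours. In such a graph, a vertex outside a maximal clique $B$ has fewer than $h$ neighbours in $B$, because it is non-adjacent to some vertex of $B$. In particular, two maximal cliques share fewer than $h$ vertices.

\begin{definition}
An \emph{$(s,t)$-design} in a graph $H=(V,E)$ consists of a set $A$ of vertices, called \emph{hubs}, and a non-empty family of disjoint subsets of $V\setminus A$, called \emph{probes}. Each probe $Y$ consists of a \emph{centre} $y$ and zero or more neighbours of $y$, its \emph{leaves}. It is equipped with a set $N_Y\subseteq A$. This set is the disjoint union of a set $D_Y$ of neighbours of $y$ and, for each leaf $w$, a set $A_w$ of size $t$ such that $A_w\cup\{w\}$ is a clique. We require the following.
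\begin{enumerate}[label=(D\arabic*),itemsep=0mm]
\item Either $|D_Y|\geq\max(t,|N_Y|/2)$, or $D_Y=\emptyset$ and $Y$ has at least $s$ leaves.
\item At least a quarter of the pairs in $N_Y\times N_Y$ consist of distinct non-adjacent vertices.
\item $\sum_Y|N_Y|\geq t|A|/2$.
\end{enumerate}
The \emph{blocks} of the design are the probes and the singletons formed by all other vertices.
\end{definition}

\begin{lemma}\label{lem:design}
Let $s\geq2$ and $t\geq4h$ be integers, and let $H$ be a non-complete, $h$-closed and $20000st$-connected graph. Then $H$ has an $(s,t)$-design whose blocks can be computed in polynomial time.
\end{lemma}
\begin{proof}
Starting with $X=V$, compute for each $w\in X$ a maximal family of disjoint non-adjacent pairs among the neighbours of $w$ in $X$. If some $w$ has fewer than $8t$ pairs, delete it from $X$, and repeat. Let $C_w$ be the set of neighbours of $w$ in $X$ that lay in none of its pairs when it was deleted. This is a clique.

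\medskip\noindent\emph{Case 1: the process stops with $X\neq\emptyset$.}
Fix $8t$ pairs for each $w\in X$, and choose $A\subseteq X$ by fair coin tosses. With probability at least $1/4$, a given $w$ lies outside $A$ and has $t$ of its pairs inside $A$. Fix an outcome in which at least $|X|/4$ vertices have this property. Make each of them a probe without leaves, and let $N_Y=D_Y$ be the union of $t$ such pairs. Then (D1) and (D3) hold. For each of these pairs $\{u,u'\}$, at least $2t-h\geq t$ vertices of $N_Y$ are not common neighbours of $u$ and $u'$. This gives at least $t^2$ ordered non-adjacent pairs, which proves (D2). All blocks are singletons.

\medskip\noindent\emph{Case 2: all vertices are deleted.}
Order the vertices by the time of deletion. Then each $w$ has fewer than $16t$ later neighbours outside $C_w$. Put $k_1=1100st$ and $k=16k_1$, so that $H$ is $k$-connected. Call a maximal clique with at least $k_1$ vertices a \emph{body}.

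We say that a body $B$ \emph{owns} $w$ if $w\in B$ and $|C_w\cap B|\geq h$. In this case $C_w\subseteq B$, and $B$ consists of $C_w$ and the common neighbours of $C_w$. So $w$ has at most one owner, which we denote by $B_w$. Each body owns all but at most its last $17t$ vertices. In particular, the bodies can be listed in polynomial time. If $w$ has no owner, then $|C_w|<k_1$, since otherwise a maximal clique containing $C_w\cup\{w\}$ would own it. Hence $w$ has fewer than $2k_1$ later neighbours.

Let $b$ be the number of bodies and let $W$ be the set of vertices lying in no body. An \emph{arc} is an ordered pair $(w,y)$ of adjacent vertices such that the tail $w$ has an owner and the head $y$ is not in $B_w$. Two arcs \emph{conflict} if they have the same tail, or if they have the same head and their tails have the same owner. Every arc conflicts with itself. Choose a maximal family $\mathcal M$ of arcs, no two of which conflict, and let $M=|\mathcal M|$. We claim that
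\begin{equation}\label{eq:arcs}
M\geq\frac{k_1b}{4}\qquad\text{and}\qquad M\geq\frac{k_1|W|}{68t}.
\end{equation}

Let $B$ be a body. Since $H$ is not complete, some vertex lies outside $B$, and it has at least $k-h\geq k_1$ neighbours outside $B$. By $k$-connectivity and K\H{o}nig's theorem, there are $k_1$ disjoint edges between $B$ and $V\setminus B$. At least $k_1/2$ of them give arcs whose tail is owned by $B$. Each of these conflicts with a member of $\mathcal M$ whose tail is owned by $B$, and each member conflicts with at most two of them. Summing over $B$ gives the first inequality.

The second follows from the first if $|W|\leq17tb$. Otherwise fewer than $2|W|$ vertices have no owner, so at most $4k_1|W|=k|W|/4$ edges have an earlier end without an owner. At least $k|W|/2$ edges meet $W$. Hence at least $k|W|/4$ edges give arcs from an earlier vertex to a later vertex in $W$. A member of $\mathcal M$ conflicts with at most $16t+h\leq17t$ of these. Thus $M\geq k|W|/(68t)$, which proves \eqref{eq:arcs}. Note that \eqref{eq:arcs} gives $M>0$.

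For each body $B$, let $A_B$ consist of the $t$ vertices owned by $B$ that meet the fewest arcs of $\mathcal M$. These sets are disjoint, and we let $A$ be their union. Each body owns at least $k_1/2$ vertices, so at most $(2t/k_1)\cdot2M\leq M/2$ arcs meet $A$. Discard them. By the standard algorithm for a large directed cut, we can keep a quarter of the remaining arcs so that no vertex is both a head and a tail. We are left with at least $M/8$ arcs, forming disjoint stars centred at their heads. We turn the stars into probes as follows, always putting $A_w=A_{B_w}$ for a leaf $w$.
\begin{itemize}[itemsep=0mm]
\item If a star has at least $s$ leaves, we keep all of them and put $D_Y=\emptyset$.
\item If it has fewer than $s$ leaves and its centre lies in a body $B$, we keep one leaf and put $D_Y=A_B$.
\item Otherwise we discard it.
\end{itemize}
By \eqref{eq:arcs}, the last rule discards at most $s|W|\leq M/16$ leaves. So at least $M/(16s)$ leaves remain, and
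\[
\sum_Y|N_Y|\geq\frac{tM}{16s}\geq\frac{tk_1b}{64s}\geq t^2b=t|A|.
\]
This gives (D3), and (D1) is clear. Each $N_Y$ is a union of at least two sets $A_B$ from distinct bodies. For $B\neq B'$, fewer than $h$ vertices of $A_B$ lie in $B'$, and each of the others has fewer than $h$ neighbours in $B'$. So there are at most $2ht\leq t^2/2$ edges between $A_B$ and $A_{B'}$, which gives (D2).
\end{proof}

\subsection{Random samples predict a new pair}

A \emph{$\beta$-solver} for $H$ is a map that assigns a $\beta$-solution on $S$ to each set $S\subseteq V$ and each colouring of $S$. The next theorem holds for every solver, so an algorithm may use whichever solution it finds.

\begin{theorem}\label{thm:pair}
For every tight pattern and every $\varepsilon>0$ there are $\beta>0$ and $K$ with the following property. Let $R\geq1$ be an integer, and let $H$ be a non-complete, $R$-closed and $KR$-connected graph. Then we can compute a partition of $V$ into blocks in polynomial time so that the following holds. Let $S$ contain each block independently with probability $1/R$, and let $\sigma$ be an independent uniform colouring. For every $\beta$-solver there are distinct non-adjacent vertices $u,v$ such that its solution on $S\cup\{u,v\}$ satisfies $\EE\df(uv)\leq\varepsilon$.
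\end{theorem}

\begin{proof}
Put $\rho=1/R$ and $t=K'R$, where $K'\geq4$ is an integer. Take the blocks of an $(s,t)$-design given by Lemma \ref{lem:design}; this requires $K=20000sK'$. We write $o(1)$ for quantities that tend to zero as $\beta\to0$ and $s,K'\to\infty$, at a rate depending only on the pattern. Implied constants also depend only on the pattern. Let $q^*$ be the solver's solution on $S$. Every hub is a block, so it suffices to find non-adjacent hubs $u,v$ for which $q^*$ satisfies $\EE[\df(uv)\mid u,v\in S]=o(1)$.

\medskip\noindent\emph{Hubs seen by a centre.}
Call $A_w$ \emph{full} if every colour occurs on $A_w\cap S$. Since $\rho|A_w|=K'$, this has probability $1-o(1)$, and the same holds after conditioning on two given hubs being in $S$. For a colouring $\tau$ of a probe $Y$, define
\[
N_Y^\tau=(D_Y\cap S)\ \cup\bigcup_{w:\,A_w\text{ full}}\{u\in A_w\cap S:\sigma_u=\tau_w\},
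\]
where $w$ runs over the leaves of $Y$. We say that $(Y,\tau)$ is \emph{balanced} if $\sigma$ takes each value on at least $\rho|N_Y|/(4|\Sigma|^2)$ vertices of $N_Y^\tau$. These notions depend only on $S\cap A$, on $\sigma|_A$, and on the values of $\tau$ at the leaves.

For an independent uniform $\tau$, the pair $(Y,\tau)$ is balanced with probability $1-o(1)$. In the first case of (D1), this follows from Chebyshev's inequality applied to $D_Y$. In the second case, fix a colour $a$. Independently for each leaf $w$, with probability $(1-o(1))/|\Sigma|$, the set $A_w$ contributes at least $\rho t/(2|\Sigma|)$ vertices of colour $a$. There are at least $s$ leaves, so with probability $1-o(1)$ this happens for at least a $1/(2|\Sigma|)$ fraction of them, which is enough.

For a balanced pair and unit vectors $q=(q_u)_{u\in A\cap S}$, let $z_a(Y,\tau,q)$ be the mean of $q_u$ over the vertices $u\in N_Y^\tau$ of colour $a$. Suppose that $Y\subseteq S$ and that $(Y,\sigma|_Y)$ is balanced, and let $y$ be the centre. We claim that
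\begin{equation}\label{eq:train}
\ell_{\sigma_y}\big(z(Y,\sigma|_Y,q^*)\big)=o(1).
\end{equation}
Indeed, each $u\in D_Y\cap S$ is adjacent to $y$. If $A_w$ is full and $u\in A_w\cap S$ has the colour of $w$, then $\|q^*_u-q^*_w\|=o(1)$ by Lemma \ref{lem:approx}(c), and $w$ is adjacent to $y$. In both cases $\df(uy)=o(1)$. Averaging over each colour and applying Lemma \ref{lem:approx}(a) with $z'=q^*_y$ proves \eqref{eq:train}.

\medskip\noindent\emph{Passing to independent colours.}
Condition on $S\cap A$ and $\sigma|_A$. We apply Lemma \ref{lem:uniform} with $A'=A\cap S$ and $c_Y=\sigma_y$. If $Y\subseteq S$ and $(Y,\sigma|_Y)$ is balanced, let $\nu_Y=|N_Y|$, and let $\mu_{Y,a}$ be uniform on the vertices of colour $a$ in $N_Y^{\sigma|_Y}$. Otherwise let $\nu_Y=0$. These data are independent for different probes, since the probes are distinct blocks containing no hubs.

We have $\nu_Y\mu_{Y,a}(u)=O(1/\rho)$, and this product vanishes unless $u\in N_Y$ and $Y\subseteq S$. Let $e_u$ be the number of probes with $u\in N_Y$, and let $e=\sum_ue_u=\sum_Y|N_Y|$. The bound of Lemma \ref{lem:uniform} is then $O\big(\sum_{u\in A\cap S}\sqrt{e_u/\rho}\big)$. By Cauchy--Schwarz and (D3), its expectation is
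\[
O\big(\sqrt{\rho|A|e}\,\big)=O\big(\rho e/\sqrt{K'}\big)=o(1)\rho e .
\]
By \eqref{eq:train} we also have $\EE L(q^*)=o(1)\rho e$. Hence $\EE\bar L(q^*)=o(1)\rho e$.

Now choose a probe $Y$ with probability $|N_Y|/e$, and a uniform colouring $\tau$ of $Y$, both independently of $S$ and $\sigma$. The last estimate says that
\[
\EE\Big[\mathbf 1_{(Y,\tau)\text{ balanced}}\ \ell_{\tau_y}\big(z(Y,\tau,q^*)\big)\Big]=o(1).
\]
The colour $\tau_y$ is uniform, and it affects neither the indicator nor $z(Y,\tau,q^*)$. So with probability $1-o(1)$ the pair is balanced and $\ell_c(z)=o(1)$ for \emph{every} $c$. On this event Lemma \ref{lem:approx}(b) applies. The mean of $\|q^*_u-z_a\|^2$ over the vertices of colour $a$ in $N_Y^\tau$ is $1-\|z_a\|^2=o(1)$, and $\ip{z_a}{z_b}=\kappa(a,b)+o(1)$ for $a\sim b$. Therefore the mean defect $\Delta$ of the pairs in $N_Y^\tau\times N_Y^\tau$ is $o(1)$. We put $\Delta=0$ if $N_Y^\tau$ is empty. Since always $\Delta\leq2$, we obtain $\EE\Delta=o(1)$.

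\medskip\noindent\emph{Choosing the pair.}
Let $X=|N_Y\cap S|/(\rho|N_Y|)$. Then $\EE(X-1)^2\leq1/K'$ and $X^2\leq2+2(X-1)^2$, so
\begin{equation}\label{eq:test}
\EE\Big[\frac1{\rho^2|N_Y|^2}\sum_{u,v\in N_Y^\tau}\df(uv)\Big]\leq\EE[X^2\Delta]=o(1).
\end{equation}
Fix $Y$ and two distinct non-adjacent vertices $u,v\in N_Y$. They do not lie in the same set $A_w$. Suppose that $u,v\in S$ and that any set $A_w$ containing one of them is full. Then $u,v\in N_Y^\tau$ with probability at least $|\Sigma|^{-2}$ over $\tau$, and $\tau$ is independent of $q^*$. Thus
\[
\EE\big[\mathbf 1_{u,v\in N_Y^\tau}\df(uv)\big]\geq\rho^2|\Sigma|^{-2}\big(\EE[\df(uv)\mid u,v\in S]-o(1)\big).
\]
By (D2) and \eqref{eq:test}, some such pair has $\EE[\df(uv)\mid u,v\in S]=o(1)$, as required.
\end{proof}

\subsection{Reconstruction and rigidity modulo 3}

\begin{theorem}\label{thm:mod3}
For every $d\geq1$ there is a constant $C_d$ with the following property. Let $G$ be a $C_d\log n$-connected graph on $n\geq 2$ vertices and let $x:V\to\FF_3^d$ be uniformly random.
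\begin{enumerate}[label=(\alph*),itemsep=0mm]
\item A randomized polynomial time algorithm, given $G$ and $m_{uv}(x)$ for $uv\in E$, returns $m_{uv}(x)$ for all $u,v\in V$ with probability at least $1-n^{-2}$.
\item With probability at least $1-n^{-2}$, $x$ is surjective and $(G,x)$ is infinitesimally rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R=\lceil C'\log n\rceil$, where $C'=C'(d)$ is so large that each error probability $e^{-\Omega(R)}$ below is at most $n^{-10}$. We choose $C_d$ so that $G$ is $KR$-connected for the constants $K$ obtained below from Theorem \ref{thm:pair}. By increasing $C_d$ we may also assume that $n$ is large in terms of $d$.

(a) We maintain a graph $H\supseteq G$ on $V$ and a value for each of its edges. We describe a step that adds one edge to $H$, assuming that $H$ is not complete and that the current values are the true ones.

Suppose first that two non-adjacent vertices $u,v$ have $R$ common neighbours $w$. Given $x_u$ and $x_v$, the $R$ known numbers
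\[
3^d\,\overline{U(x_u,x_w)}\,\overline{U(x_w,x_v)}
\]
are independent and have modulus one. Their mean is $U(x_u,x_v)$, because $U^{-2}=U$. By Hoeffding's inequality, their average identifies $m_{uv}(x)$ with error probability $e^{-\Omega(R)}$. We add the edge $uv$.

Otherwise $H$ is $R$-closed. We apply Theorem \ref{thm:pair} to the distance pattern, with
\[
\varepsilon=\big(40\cdot3^{d/2}|\Sigma|^2\big)^{-1}.
\]
If the vertices are given labels $i_v\in\ZZ/3\ZZ$ and $\sigma_v=(x_v,i_v)$, then the numbers $\kappa(\sigma_u,\sigma_v)$ are known on the edges of $H$. Finding the Gram matrix of a $\beta$-solution is thus a semidefinite feasibility problem. If $\Phi$ is the Gram matrix of the vectors $\phi_{\sigma_v}$, then the feasible region contains a ball of radius $\Omega(\beta/n)$ around $(1-\beta/2)\Phi+(\beta/2)I$ in the space of Hermitian matrices with unit diagonal. So the ellipsoid method \cite{GLS} gives a deterministic polynomial time $\beta$-solver that uses only the labels and the known values.

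For a non-adjacent pair $u,v$ and a set $S$, a \emph{trial} is the following procedure. Give $u$ and $v$ the labels $0$ and $1$, and give the other vertices of $S$ independent uniform labels. Run the solver on $S\cup\{u,v\}$, and output the $m\in\FF_3$ for which $\theta^d\omega^m$ is nearest to $\ip{q_u}{q_v}$. The output is $m_{uv}(x)$ whenever $\df(uv)<3^{-d/2}/2$.

Let $f_{uv}(S)$ be the probability that the trial is wrong, conditional on $x_u$ and $x_v$, maximized over their values. Each value of $(\sigma_u,\sigma_v)$ has probability $|\Sigma|^{-2}$. So by Markov's inequality, the pair provided by Theorem \ref{thm:pair} satisfies $\EE f_{uv}(S)\leq1/20$. Assign each block independently and uniformly to one of $R$ sets $S_1,\dots,S_R$. Each of these is distributed as $S$. Hence, with probability at least $1/2$, some non-adjacent pair satisfies
\begin{equation}\label{eq:reliable}
\frac1R\sum_{j=1}^Rf_{uv}(S_j)\leq\frac1{10}.
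\end{equation}

The numbers $f_{uv}(S_j)$ do not depend on the hidden configuration. The algorithm can therefore estimate them by running trials on random configurations that it generates itself. With $R$ simulations for each value of $(x_u,x_v)$, each estimate is accurate to within $1/20$, except with probability $e^{-\Omega(R)}$. The algorithm tries up to $R$ random assignments of the blocks, until the estimated left side of \eqref{eq:reliable} is at most $3/20$ for some non-adjacent pair. If the estimates are accurate, it finds one with probability at least $1-2^{-R}$, and the true left side is then at most $1/5$.

It now runs the $R$ trials for this pair on the actual data, and assigns the most frequent output to the new edge $uv$. The sets $S_j\setminus\{u,v\}$ are disjoint, so the trials are independent given $x_u$ and $x_v$. By Hoeffding's inequality, the result is wrong with probability $e^{-\Omega(R)}$.

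The sequence of graphs $H$, the chosen pairs and the sets $S_j$ depend only on $G$ and on the algorithm's own random choices, not on $x$. We may therefore bound the error of each step as if it were given the true values, and take a union bound. There are at most $n^2$ steps and at most $n^7$ estimates in all, so the total error probability is at most $n^{-2}$.

(b) Fix $\delta\neq0$. We construct a sequence of graphs from $G$ to the complete graph $K_V$, independently of $x$. Each is obtained from the previous graph $H$ by adding one edge $uv$, chosen so that $H_\delta$ and $(H+uv)_\delta$ have the same components except with probability $e^{-\Omega(R)}$. Only the event $x_u-x_v=\pm\delta$ matters here.

If non-adjacent vertices $u,v$ have $R$ common neighbours, we add $uv$. Except with probability $(1-3^{-d})^R$, one of these neighbours lies at the third point of the line through $x_u$ and $x_v$, and it joins $u$ to $v$ in $H_\delta$.

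Otherwise we apply Theorem \ref{thm:pair} to the line pattern, with $\varepsilon=9^{-d}/20$. Our solver takes orthonormal vectors indexed by the components of $H_\delta[S]$ and gives each vertex the vector of its component. The defect of $uv$ is $1$ if $x_u-x_v=\pm\delta$ and $u,v$ lie in different components, and it is $0$ otherwise. Let $f_{uv}(S)$ be the largest probability of defect $1$ on $S\cup\{u,v\}$, conditional on $x_u$ and $x_v$. As in (a), there are a non-adjacent pair and disjoint sets $S_1,\dots,S_R$ satisfying \eqref{eq:reliable}. By conditional independence and the inequality of arithmetic and geometric means, all $R$ defects equal $1$ with probability at most $10^{-R}$. We add this edge $uv$.

A union bound over all steps and all $\delta$ shows that, with probability at least $1-n^{-2}$, the map $x$ is surjective and $G_\delta$ has the same components as $(K_V)_\delta$ for every $\delta$. For surjective $x$, the latter components are the sets $x^{-1}(\Lambda)$ with $\Lambda$ parallel to $\delta$. Lemma \ref{lem:lines} completes the proof.
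\end{proof}

\subsection{Lifting to the integers}

The remaining step is deterministic.

\begin{lemma}\label{lem:lift}
Let $G$ be connected, let $p:V\to\ZZ^d$, and let $x$ be the reduction of $p$ modulo $3$. Suppose that $x$ is surjective and $(G,x)$ is infinitesimally rigid. Given $G$, $m_{d,G}(p)$, and $m_{uv}(x)$ for all $u,v$, we can compute $m_{uv}(p)$ for all $u,v$ in polynomial time.
\end{lemma}
\begin{proof}
For $j=1,2,\dots$ we compute a configuration $q:V\to\{0,\dots,3^j-1\}^d$ for which there exist an integer matrix $O$ and an integer vector $b$ with
\begin{equation}\label{eq:lift}
O^TO\equiv I\quad\text{and}\quad q_v\equiv Op_v+b\ \text{ for all }v\pmod{3^j}.
\end{equation}
We do not need to know $O$ or $b$.

By polarization, the numbers $m_{uv}(x)$ give all the products $(x_u-x_w)\cdot(x_v-x_w)$. Since $x$ is surjective, exhaustive search finds vertices $v_0,\dots,v_d$ for which the vectors $x_{v_i}-x_{v_0}$, $1\leq i\leq d$, are orthonormal. Taking $(x_v-x_{v_0})\cdot(x_{v_i}-x_{v_0})$ as the $i$th coordinate of $q_v$ gives \eqref{eq:lift} for $j=1$.

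Suppose that \eqref{eq:lift} holds for some $j\geq1$. Write $O^TO=I+F$ and replace $O$ by $O(I-\frac12F)$, with the inverse of $2$ taken modulo $3^{j+1}$. Then \eqref{eq:lift} still holds, and $O^TO\equiv I\pmod{3^{j+1}}$. Write $Op_v+b=q_v+3^jy^*_v$. Expanding the squared lengths modulo $3^{j+1}$ shows that $y^*$ solves the linear system
\[
2(q_u-q_v)\cdot(y_u-y_v)\equiv3^{-j}\big(m_{uv}(p)-m_{uv}(q)\big)\pmod3,\qquad uv\in E .
\]
We compute any solution $y$. The difference $y-y^*$ is an infinitesimal motion of $(G,q\bmod3)$, and this framework is infinitesimally rigid by \eqref{eq:lift}. So $y_v\equiv y^*_v+Tq_v+t\pmod3$ for a skew-symmetric integer matrix $T$ and an integer vector $t$. It follows that
\[
q_v+3^jy_v\equiv(I+3^jT)(Op_v+b)+3^jt\pmod{3^{j+1}}.
\]
The matrix $I+3^jT$ is orthogonal modulo $3^{j+1}$, so $q+3^jy$ satisfies \eqref{eq:lift} for $j+1$.

By \eqref{eq:lift}, $m_{uv}(q)\equiv m_{uv}(p)\pmod{3^j}$ for all pairs $u,v$. Since $G$ is connected, $0\leq m_{uv}(p)\leq n^2\max_{e\in E}m_e(p)$. Once $3^j$ exceeds this bound, the residue determines $m_{uv}(p)$.
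\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The reduction $x$ of $p$ modulo $3$ is uniformly random, and reducing the input gives $m_{uv}(x)$ for $uv\in E$. Run the algorithm of Theorem \ref{thm:mod3}(a), followed by that of Lemma \ref{lem:lift}. By Theorem \ref{thm:mod3}, the output is correct with probability at least $1-2n^{-2}\geq1-1/n$.
\end{proof}

The event on which we have proved success depends only on $x$ and on the algorithm's random choices. So the theorem also covers residues that are close to uniform. For instance, if the coordinates are independent and each is uniform on an interval of $N$ consecutive integers, as in \cite{CGT}, then the error probability increases by at most $dn/N$.

We also obtain a result on low rank matrix completion that needs neither incoherence nor a random set of observed entries.

\begin{corollary}
Let $G$ and $p$ be as in Theorem \ref{thm:main}. With probability at least $1-1/n$, the Gram matrix $(p_u\cdot p_v)_{u,v\in V}$ can be recovered in polynomial time from its diagonal and its entries on the edges of $G$.
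\end{corollary}
\begin{proof}
Use $m_{uv}(p)=p_u\cdot p_u+p_v\cdot p_v-2p_u\cdot p_v$ before and after applying Theorem \ref{thm:main}.
\end{proof}

\section{Examples and open questions}\label{sec:examples}

\subsection{The assumptions are needed}

Our first example shows that the connectivity in Theorem \ref{thm:main} has the right order, whatever the running time.

\begin{example}
Take disjoint sets $V_1,\dots,V_{9^k}$ of size $k$, and make each $V_i\cup V_{i+1}$ a clique. The resulting graph has $n=k9^k$ vertices and is $k$-connected, where $k=\Theta(\log n)$. Let $p$ be uniform on $\{-1,0,1\}^{dn}$, which is the perturbation of the zero configuration.

Call $V_i$ \emph{flat} if all its points have last coordinate zero. This has probability $3^{-k}$. So, with probability $1-o(1)$ as $k\to\infty$, there is an $i$ such that $V_i$ is flat while $V_{i-1}$ and $V_{i+1}$ are not. For the first such $i$, negate the last coordinate on all $V_j$ with $j>i$. This is a measure-preserving involution. It preserves all edge lengths and changes some distance between $V_{i-1}$ and $V_{i+1}$. Hence no algorithm succeeds with probability more than $1/2+o(1)$.
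\end{example}

The second example is a variant of Saxe's reduction \cite{Saxe}. It shows that high connectivity alone does not help.

\begin{example}
Let $a_1,\dots,a_m$ be positive integers, where $m\geq3$, and let $T=\{0,e_2,\dots,e_d\}\subseteq\ZZ^d$. Take $m$ copies $T_1,\dots,T_m$ of $T$, indexed cyclically. Make $T_i\cup T_{i+1}$ a clique, with the distances of the right prism $T\cup(T+a_ie_1)$. In any realization, $T_{i+1}$ is the translate of $T_i$ by $\pm a_i$ times a fixed unit normal. So a realization exists if and only if $\sum\pm a_i=0$ for some choice of signs, and in that case there is an integer one.

Now replace each vertex by $m$ mutually adjacent copies at distance zero, joining all copies of adjacent vertices. The new graph has $n=dm^2$ vertices and is $\sqrt n$-connected. Thus a polynomial time algorithm that finds a realization from the lengths of every integer framework on a $\sqrt n$-connected graph would solve the partition problem.
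\end{example}

\subsection{Lower connectivity and weaker measurements}

The first example depends on the perturbation being bounded. With a larger perturbation the realization is unique on many more graphs, and it is open whether it can still be found efficiently.

\begin{question}
Suppose that each coordinate is perturbed uniformly in a range of size $2^{n^c}$, for a suitable constant $c$. Can frameworks be reconstructed in polynomial time on all $d(d+1)$-connected graphs, or even on all graphs that are globally rigid in $\RR^d$?
\end{question}

Our algorithm reads the least significant digits of the squared lengths, and it needs to know the graph. For $d=1$, the method of \cite{CGT} tolerates small errors and does not need the graph.

\begin{question}
For $d\geq2$, is there an analogue of Theorem \ref{thm:main} for real perturbations, with lengths given to polynomially many bits? Is there one for unlabeled lengths, which would make the reconstruction theorem of \cite{GGJ} algorithmic for highly connected graphs?
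\end{question}

\end{document}
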